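\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fk{{\mathfrak k}}
\def\fp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\fn{{\mathfrak n}}
\def\fu{{\mathfrak u}}
\def\fd{{\mathfrak d}}
\def\fl{{\mathfrak l}}
\def\fs{{\mathfrak s}}
\def\fr{{\mathfrak r}}
\def\fv{{\mathfrak v}}
\def\fw{{\mathfrak w}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\e{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lie}{{\mathcal L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
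\numberwithin{equation}{section}

\begin{document}

\title[The limit of the Yang--Baxter deformation]{The limit of the Yang--Baxter deformation of a compact symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the maximal deformation limit of the Yang--Baxter metric on a symmetric space of compact type, at every base point. The limits are expanding generalized Ricci solitons, indexed by the orbits of the dual real group on the complex flag manifold. The non-compact dual is one of them if and only if the symmetric space has equal rank.
\end{abstract}

\maketitle

\section{Introduction and the deformation $(g_s,b_s)$ of $U/K$.}

Let $\fg_0=\fk+\fp$ be a Cartan decomposition of a real semi-simple Lie algebra without compact ideals. Write $\fg$ for the complexification, $B$ for its Killing form, and $\fu=\fk+i\fp$. Inside the simply connected group $G$ of $\fg$ we have the connected subgroups $G_0$, $K$ and $U$ corresponding to $\fg_0$, $\fk$ and $\fu$. The dual symmetric spaces
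\[
X=U/K,\qquad X_0=G_0/K
\]
have the same dimension $n$. They carry the metrics $g_X$ and $g_{X_0}$ defined by $-B|_{i\fp}$ and $B|_\fp$. This paper is about a one-parameter deformation of $g_X$, and about the question of whether it ends at $X_0$.

Choose an Iwasawa decomposition $G=ANU$, and put $\fh=\fa+i\fa$ and $T=\exp(i\fa)$. The identification $U\cong AN\backslash G$ gives a right action $(u,\gamma)\mapsto u^\gamma$ of $G$ on $U$. Let $\rho$ be the corresponding homomorphism from $\fg$ to vector fields on $U$. The stabilizer subalgebra at $u$ is
\[
\fl_u=\Ad_u^{-1}(\fa+\fn).
\]
The subalgebras $\fl_u$, $\fu$ and $\fg_0$ are Lagrangian, that is, equal to their own orthogonals, for the form $\im B$. Let $\theta$ be the left Maurer--Cartan form of $U$, and let $p:U\to X$ be the projection. Given $u\in U$, the covectors at $p(u)$ are the forms $\alpha_v=\im B(v,\theta)$ with $v\in\fp$, and $g_X^{-1}\alpha_v=p_*\rho(iv)$. By $K$-equivariance, the formula
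\[
\Pi\alpha_v=p_*\rho(v)
\]
defines a bundle map $\Pi:T^*X\to TX$. We identify a bilinear form $E$ on $TX$ with the map $\nu\mapsto E(\nu,\cdot)$.

\begin{prop}\label{prop_def}
The map $\Pi$ is skew-symmetric. For $s>0$ there are a Riemannian metric $g_s$ and a $2$-form $b_s$ on $X$ such that
\begin{equation}\label{eq_def}
s(g_s+b_s)=(s\,g_X^{-1}+\Pi)^{-1}.
\end{equation}
\end{prop}

\begin{proof}
The vectors $v\in\fg_0$, $\theta(\rho(v))\in\fu$ and $v-\theta(\rho(v))\in\fl_u$ are isotropic for $\im B$. Hence $\alpha_v(\rho(v))=0$. So $s\,g_X^{-1}+\Pi$ has positive definite symmetric part. It is therefore invertible, and its inverse has the same property.
\end{proof}

We put $H_s=db_s$. Up to normalization, $(g_s,b_s)$ is the target geometry of the Yang--Baxter, or $\eta$-deformed, sigma model, with deformation parameter $1/s$. This model is due to Klim\v{c}\'{\i}k \cite{Kl} for groups and to Delduc, Magro and Vicedo \cite{DMV1} for symmetric spaces. Up to a constant factor and a translation, $\Pi$ is the Poisson structure studied in \cite{FL}. As $s\to\infty$ we have $s^2g_s\to g_X$. The opposite limit $s\to0$ is called the maximal deformation limit. It is singular wherever $\Pi$ is degenerate.

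\begin{rem}
It was observed in \cite{DMV1} that the deformation of the $2$-sphere ends at the hyperbolic plane. This led to the expectation that the deformation joins a symmetric space to its dual. The expectation appears in \cite{DMV2} for the superstring, whose compact factor $S^5$ was to be replaced by hyperbolic space. Hoare, Roiban and Tseytlin \cite{HRT} then took the limit in the explicit coordinates of \cite{ABF}, and found a T-dual of hyperbolic space instead; see also \cite{AT}. To our knowledge, the limiting geometry has been determined only in such explicit examples.
\end{rem}

We will determine the limit for every $X$ and every base point $uK$. Let
\[
\fs_u=\fg_0\cap\fl_u
\]
be the stabilizer of $u$ in $\fg_0$. For $x\in X_0$, let $h_x$ be the inner product on $\fs_u$ obtained by evaluating Killing fields at $x$. We will show in Theorem \ref{thm_main} that $(X,g_s,uK)$ converges smoothly, as $s\to0$, to the Riemannian quotient
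\[
\exp(\fs_u)\,\backslash\,\bigl(\fs_u^*\times X_0,\ h_x^{-1}+g_{X_0}\bigr).
\]
In the terminology of \cite{OQ}, this is the non-abelian T-dual of $X_0$ along $\fs_u$. It depends only on the $G_0$-orbit of $Tu$ in the flag manifold $Y=T\backslash U$, so there are finitely many such limits. The space $X_0$ is obtained, with any choice of rescaling, only when $\fs_u=0$, and such points exist if and only if $\rk U=\rk K$. At a generic point the limit is the T-dual of $X_0$ along $\rk U-\rk K$ commuting transvections (Theorem \ref{thm_dual}).

We also show that the geometry of $(X,g_s,H_s)$ is uniformly bounded as $s\to0$, and that every pointed limit, even with moving base points, is diffeomorphic to $\R^n$ (Theorem \ref{thm_compact}). These results have a meaning for the generalized Ricci flow \cite{GS}
\begin{equation}\label{eq_grf}
\partial_tg=-2\Ric+\tfrac12H^2,\qquad \partial_tH=-dd^*H,
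\end{equation}
where $H^2_{ij}=H_{ikl}H_j{}^{kl}$. It is known that $(sg_s,sH_s)$, with $s=\tan t$, solves (\ref{eq_grf}) up to diffeomorphisms; see \cite{FOZ} for $S^2$ and \cite{HLT,SV} in general. Our results describe the singularity of this flow at $t=0$. The limits at fixed base points are {\it expanding solitons}, by which we mean that
\begin{equation}\label{eq_soliton}
g=-2\Ric+\tfrac12H^2+\Lie_Wg,\qquad H=-dd^*H+\Lie_WH
\end{equation}
for some vector field $W$. For $S^2$ they are the hyperbolic plane and the soliton of Topping and Yin \cite{TY} that comes out of a line. Other solitons with torsion, homogeneous or rotationally symmetric, are constructed in \cite{FLS,PR}.

Throughout the paper, $(X,g_j,H_j,x_j)$ is said to converge to $(M,g,H,m)$ if $(M,g)$ is complete and there are smooth maps $\Phi_j:M\to X$ with the following properties: $\Phi_j(m)=x_j$; each relatively compact open set is embedded by $\Phi_j$ for large $j$; and $\Phi_j^*g_j\to g$ and $\Phi_j^*H_j\to H$ with all derivatives, uniformly on compact sets.

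\section{Lagrangian subalgebras and the generalized Ricci flow.}\label{sec_lag}

We first put (\ref{eq_def}) in a form that still makes sense at $s=0$. The construction is that of the dressing cosets of \cite{KS}, and the connection below comes from Hitchin's description \cite{Hi} of connections with skew torsion. The curvature formula is an instance of the Poisson--Lie calculus of \cite{SV}. We prove directly everything that we use.

For $s\ge0$, let $\fd_s=\fg_0+\e\fg_0$ be the Lie algebra $\fg_0\otimes\R[\e]$, where $\e^2=-s^2$. Neither its underlying vector space nor its invariant form
\[
\la x+\e y,\,x'+\e y'\ra=\tfrac12\bigl(B(x,y')+B(y,x')\bigr)
\]
depends on $s$. Let $C(x,y,z)=\la[x,y],z\ra$ be the associated alternating $3$-form on $\fd_s$. For $s>0$, the substitution $\e=is$ identifies $\fd_s$ with $\fg$ and $\la\,,\ra$ with $\frac1{2s}\im B$, and we set $D_s=G$. For $s=0$ we set $D_0=\fg_0\rtimes G_0$, and we write its elements as $\exp(\e y)\gamma$. Put
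\[
\fv_\pm=(1\pm\e)\fp,\qquad \fw_\pm=\fk+\fv_\pm .
\]
We have $\la(1\pm\e)v,(1\pm\e)v\ra=\pm B(v,v)$ for $v\in\fp$. Thus the form is semi-definite on $\fw_\pm$, with radical $\fk$. Moreover,
\begin{equation}\label{eq_orth}
\fw_+^\perp=\fw_-,\qquad \fw_++[\fw_+,\fw_+]\subset\fk+\e\fk+\fv_+=\fv_-^\perp .
\end{equation}

Let $L\subset D_s$ be a closed subgroup with Lagrangian Lie algebra, and assume that $K$ acts freely on $P=L\backslash D_s$. Let $M=P/K$. We again write $p:P\to M$ for the projection and $\rho$ for the infinitesimal action of $\fd_s$ on $P$. The stabilizer $\fl_q$ of a point $q\in P$ is Lagrangian and meets $\fk$ trivially, so it is a complement to both $\fw_+$ and $\fw_-$. Let $\Theta_\pm$ be the projection onto $\fw_\pm$ along $\fl_q$, regarded as a function of $q$. For $x,y\in\fd_s$ we have
\begin{equation}\label{eq_theta}
\la\Theta_\pm x,y\ra=\la x,(1-\Theta_\mp)y\ra,\qquad
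\rho(y)\Theta_\pm=\Theta_\pm\,\ad_y\,(1-\Theta_\pm).
\end{equation}
The first identity follows from $\fw_+^\perp=\fw_-$ and $\fl_q^\perp=\fl_q$. The second follows by differentiating $\fl_{q\exp(ry)}=e^{-r\,\ad_y}\fl_q$ at $r=0$.

Define $\fw_\pm$-valued coframes on $P$ by $\theta_\pm(\rho(x))=\Theta_\pm x$. Evaluation on the fields $\rho(x)$ with $x\in\fw_+$ shows that
\begin{equation}\label{eq_struct}
d\theta_+(\nu_1,\nu_2)=-\Theta_+[\theta_+\nu_1,\theta_+\nu_2].
\end{equation}
The $\fv_+$-component of $\theta_+$ identifies $TM$ with $P\times_K\fv_+$, and $\la\theta_+,\theta_+\ra$ descends to a Riemannian metric $g$ on $M$. The $\fk$-component $\omega$ of $\theta_-$ is a principal connection with horizontal distribution $\rho(\fv_-)$. It induces a metric connection $\nabla$ on $TM$. Finally, we define a $1$-form $Z$ on $M$ by
\[
Z(p_*\rho(e))=\tr(\Theta_+\ad_e),\qquad e\in\fv_+ .
\]

\begin{lem}\label{lem_geom}
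1) The metric $g$ is complete;

2) the torsion of $\nabla$ is the $3$-form $H$ given by
\[
p^*H(\nu_1,\nu_2,\nu_3)=-C(x_1,x_2,x_3),\qquad x_j=(\theta_+-\omega)(\nu_j);
\]

3) let $v,w\in\fp$, and at a point of $P$ put $\nu_+=p_*\rho((1+\e)v)$ and $\nu_-=p_*\rho((1-\e)w)$. Then the Ricci tensor of $\nabla$ satisfies
\[
\Ric^\nabla(\nu_-,\nu_+)=(\nabla_{\nu_-}Z)(\nu_+)-\tfrac12(1+s^2)B(v,w).
\]
\end{lem}

\begin{proof}
1) A unit speed curve in $M$ lifts to a curve $c$ in $P$ tangent to $\rho(\fv_+)$. Then $c(r)=c(0)\delta(r)$, where $\delta(0)=1$ and $\delta^{-1}\dot\delta=\theta_+(\dot c)$ is a unit vector in $\fv_+$. Left invariant metrics on $D_s$ are complete, so $\delta(r)$ stays in a compact set for bounded $r$. The same is then true of $c(r)$.

2) Let $\nu_1,\nu_2,\nu_3$ be horizontal, so that $x_j=\theta_+\nu_j$. The torsion is the $\fv_+$-component of $d\theta_+(\nu_1,\nu_2)$. By (\ref{eq_struct}) and (\ref{eq_theta}), its inner product with $p_*\nu_3$ is
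\[
-\la\Theta_+[x_1,x_2],x_3\ra=-\la[x_1,x_2],\,x_3-\Theta_-x_3\ra .
\]
Since $\Theta_-x_3=\theta_-\nu_3\in\fv_-$, the second term vanishes by (\ref{eq_orth}).

3) Put $e=(1+\e)v$ and $f=(1-\e)w$. Let $v_i$ be an orthonormal basis of $\fp$, let $e_i=(1+\e)v_i$, and write
\[
\Theta_-e_i=k_i+f_i\quad(k_i\in\fk,\ f_i\in\fv_-),\qquad m_i=(1-\Theta_+)[e,e_i].
\]
The vectors $\rho(f_i)$ are the horizontal lifts of the orthonormal basis $p_*\rho(e_i)$. The curvature form of $\omega$ takes the value $-\omega(\rho[f_i,f])$ on $(\rho(f_i),\rho(f))$. Since $[e,e_i]\perp\fv_-$, we get
\begin{align*}
\Ric^\nabla(\nu_-,\nu_+)&=-\sum_i\la[\omega(\rho[f_i,f]),e],e_i\ra\\
&=-\sum_i\la\Theta_-[f_i,f],[e,e_i]\ra=-\sum_i\la[f_i,f],m_i\ra .
\end{align*}
On the other hand, $(\nabla_{\nu_-}Z)(\nu_+)$ is the derivative of $\tr(\Theta_+\ad_e)$ along $\rho(f)$. By (\ref{eq_theta}) this is the trace of $\Theta_+\ad_f(1-\Theta_+)\ad_e$. That operator has image in $\fw_+$ and kills $\fk$. Hence
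\[
(\nabla_{\nu_-}Z)(\nu_+)=\sum_i\la\Theta_+[f,m_i],e_i\ra=\sum_i\la[e_i-k_i-f_i,f],m_i\ra .
\]
Now $[k_i,f]\in\fv_-$ is orthogonal to $m_i$ by (\ref{eq_orth}), and $[e_i,f]=(1+s^2)[v_i,w]\in\fk$ is orthogonal to $\fw_+$. So the second expression exceeds the first by
\[
\sum_i\la[e_i,f],[e,e_i]\ra=(1+s^2)\sum_iB([v_i,w],[v,v_i])=(1+s^2)\tr_\fp(\ad_w\ad_v).
\]
The operators $\ad_v$ and $\ad_w$ interchange $\fk$ and $\fp$, and the middle sum is symmetric in $v$ and $w$. The last trace is therefore $\frac12B(v,w)$.
\end{proof}

\begin{lem}\label{lem_ident}
For $s>0$ and $L=AN$ we have $(M,g,H)=(X,g_s,H_s)$.
\end{lem}

\begin{proof}
Here $P=U$. The bilinear form $E(\nu_1,\nu_2)=2\la\theta_+\nu_1,\theta\nu_2\ra$ descends to $X$, and it sends $p_*\rho(v+isv)=(s\,g_X^{-1}+\Pi)\alpha_v$ to $s^{-1}\alpha_v$. Thus $E=g_s+b_s$. Both $\theta$ and $\theta_+-\theta$ have isotropic values, so the symmetric part of $E$ is $g$. Its skew part is $b_s=\la\theta_+\wedge\theta\ra$.

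Let $\nu_1,\nu_2,\nu_3$ be horizontal, and put $x_j=\theta_+\nu_j$ and $y_j=\theta\nu_j$. As in the proof of 2) above, $\la\Theta_+[x_1,x_2],y_3\ra=C(x_1,x_2,y_3)$. So (\ref{eq_struct}) and the Maurer--Cartan equation give
\[
db_s(\nu_1,\nu_2,\nu_3)=\sum_{\rm cyclic}\bigl(C(y_1,y_2,x_3)-C(x_1,x_2,y_3)\bigr).
\]
The form $C$ vanishes on the Lagrangian subalgebras $\fu\ni y_j$ and $\fl_u\ni x_j-y_j$. Expanding $C(x_1-y_1,x_2-y_2,x_3-y_3)=0$, we find that the sum equals $-C(x_1,x_2,x_3)$.
\end{proof}

\begin{prop}\label{prop_flow}
Let $s=\tan t$ with $0<t<\pi/2$. Then
\begin{align*}
\partial_t(sg_s)&=-2\Ric+\tfrac12H_s^2+\Lie_{Z^\sharp}g_s,\\
\partial_t(sH_s)&=-dd^*H_s+\Lie_{Z^\sharp}H_s,
\end{align*}
where the right hand sides are computed with $g_s$. In particular, $(sg_s,sH_s)$ solves (\ref{eq_grf}) up to diffeomorphisms.
\end{prop}

\begin{proof}
Let $\tilde E=(s\,g_X^{-1}+\Pi)^{-1}$, so that $\partial_s\tilde E=-\tilde E\,g_X^{-1}\tilde E$. For $\nu_\pm$ as in Lemma \ref{lem_geom}, we have $\tilde E(\nu_+,\cdot)=\alpha_v$ and $\tilde E(\cdot,\nu_-)=-\alpha_w$. Hence $(\partial_s\tilde E)(\nu_+,\nu_-)=B(v,w)$. Since $\partial_t=(1+s^2)\partial_s$, that lemma gives
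\[
(\partial_t\tilde E)(\nu_+,\nu_-)=-2\Ric^\nabla(\nu_-,\nu_+)+2(\nabla_{\nu_-}Z)(\nu_+),
\]
and $\nu_\pm$ are arbitrary tangent vectors. For the metric connection with skew torsion $H$ one has \cite[Chapter 3]{GS}
\[
\Ric^\nabla=\Ric-\tfrac14H^2-\tfrac12d^*H,\qquad 2\nabla Z=\Lie_{Z^\sharp}g+dZ-\iota_{Z^\sharp}H .
\]
Taking symmetric parts, we obtain the first equation. The skew parts give $\partial_t(sb_s)=-d^*H_s-dZ+\iota_{Z^\sharp}H_s$, and applying $d$ yields the second. The tensors $\Ric$, $H^2$ and $dd^*H$ do not change when $g$ and $H$ are multiplied by the same constant. The Lie derivatives are removed by the flow of $-Z^\sharp/s$.
\end{proof}

\section{Pointed limits of $(X,g_s,H_s)$.}

For $u\in U$ and $s>0$, write
\[
\fl_u(s)=\{x+\e y:\ x,y\in\fg_0,\ x+isy\in\fl_u\}\subset\fd_s .
\]
All these subspaces lie in one Grassmannian. We will show that limits in this Grassmannian produce geometric limits.

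Suppose that $s_j\to0$, $u_j\to u$ and $\fl_j:=\fl_{u_j}(s_j)\to\fl$. Then $\fl$ is a Lagrangian subalgebra of $\fd_0$. Let $L\subset D_0$ be the connected subgroup with Lie algebra $\fl$, and let $\fs$ be the image of $\fl$ in $\fd_0/\e\fg_0=\fg_0$.

\begin{lem}\label{lem_limitspace}
We have $\fs\subset\fs_u$. The subgroup $L$ is closed, $K$ acts freely on $L\backslash D_0$, and $M(\fl):=L\backslash D_0/K$ is diffeomorphic to $\R^n$.
\end{lem}

\begin{proof}
If $x_j+\e y_j\in\fl_j$ converges to $x+\e y$, then $x_j+is_jy_j\in\fl_{u_j}$ converges to $x$. Hence $\fs\subset\fs_u$. Being a connected subgroup of $u^{-1}ANu$, the group $S=\exp\fs$ is closed, simply connected, and without non-trivial compact subgroups.

Since $\fl$ is Lagrangian, $\fl\cap\e\fg_0=\e\fs^\perp$, where $\fs^\perp$ is taken with respect to $B$. The map $L/\exp(\e\fs^\perp)\to S$ is a covering, and so an isomorphism. Thus $L$ is closed. An element of a conjugate of $K$ that lies in $L$ projects trivially to $S$, so $K$ acts freely.

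The algebra $\fs$ is solvable with real adjoint eigenvalues. By \cite{Mo} it lies in the solvable factor of an Iwasawa decomposition of $\fg_0$, whose group acts simply transitively on $X_0$. So $S\backslash X_0$ is the quotient of a simply connected solvable group by a connected subgroup, and is diffeomorphic to a Euclidean space. In particular the bundle $X_0\to S\backslash X_0$ is trivial. Lift a section through the base point to a submanifold $\Sigma\subset\exp\fp$. Then $S\times\Sigma\times K\to G_0$ is a diffeomorphism. Choose a complement $\fr$ to $\fs^\perp$ in $\fg_0$. It follows that
\begin{equation}\label{eq_chart}
\Psi:\ Q=\fr\times\Sigma\times K\longrightarrow L\backslash D_0,\qquad (y,\sigma,k)\longmapsto L\exp(\e y)\sigma k,
\end{equation}
is a diffeomorphism. Hence $M(\fl)\cong\fr\times\Sigma\cong\R^n$.
\end{proof}

By Section \ref{sec_lag}, the manifold $M(\fl)$ has a complete metric $g$, a $3$-form $H$ and a $1$-form $Z$. We denote its base point $LK$ by $m$.

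\begin{prop}\label{prop_conv}
The sequence $(X,g_{s_j},H_{s_j},u_jK)$ converges to $(M(\fl),g,H,m)$.
\end{prop}

\begin{proof}
Fix a faithful holomorphic representation of $G$ in which $G_0$ acts by real $r\times r$ matrices. The substitution
\[
x+\e y\longmapsto\begin{pmatrix}x&-s^2y\\ y&x\end{pmatrix}
\]
realizes all the $\fd_s$ and $D_s$, for $s\ge0$, by real matrices of order $2r$. In this realization the map
\[
F_s:Q\longrightarrow D_s,\qquad F_s(y,\sigma,k)=\exp(\e y)\sigma k,
\]
is smooth in $s$ up to $s=0$. Define $K$-equivariant maps $\Psi_j:Q\to U$ by $\Psi_j(q)=u_j^{F_{s_j}(q)}$, and let $\Phi_j:M(\fl)\to X$ be the induced maps.

The form $\Psi_j^*\theta_\pm$ is the projection of $F_{s_j}^{-1}dF_{s_j}$ onto $\fw_\pm$ along $\Ad_{F_{s_j}}^{-1}\fl_j$. The latter subspace converges to $\Ad_{F_0}^{-1}\fl$, which is a complement to $\fw_\pm$. Hence $\Psi_j^*\Theta_\pm\to\Psi^*\Theta_\pm$ and $\Psi_j^*\theta_\pm\to\Psi^*\theta_\pm$, with all derivatives on compact sets. By Lemmas \ref{lem_geom} and \ref{lem_ident}, the pullbacks of $g_{s_j}$, $H_{s_j}$ and $Z$ converge as required. Also, $\Psi_j$ is a local diffeomorphism near any given compact set once $j$ is large.

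It remains to show that $\Psi_j$ is eventually injective on each compact set. If not, then along a subsequence there are points $q_j\ne q_j'$, converging to $q$ and $q'$, with $\Psi_j(q_j)=\Psi_j(q_j')$. Thus
\[
\delta_j=F_{s_j}(q_j)F_{s_j}(q_j')^{-1}\in u_j^{-1}ANu_j ,
\]
and $\delta_j=\exp z_j$ for some $z_j\in\fl_j$. The matrices $z_j$ have real eigenvalues. So the matrices $\delta_j$ and their invertible limit $\delta=F_0(q)F_0(q')^{-1}$ have positive eigenvalues. By continuity of the principal logarithm, $z_j\to\log\delta$. It follows that $\log\delta\in\fl$ and $\delta\in L$. Since (\ref{eq_chart}) is injective, $q=q'$ and $z_j\to0$.

Now identify $\fl_j$ with $\fl$ by linear maps converging to the identity. The matrix-valued maps
\[
(z,q'')\longmapsto\exp(z)F_{s_j}(q''),\qquad z\in\fl_j,\ q''\in Q,
\]
converge in $C^1$ near $(0,q)$ to the corresponding map for $s=0$. That map is an immersion by (\ref{eq_chart}). So for large $j$ these maps are injective on a fixed neighborhood of $(0,q)$. This is a contradiction, because $(z_j,q_j')$ and $(0,q_j)$ have the same image.
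\end{proof}

\begin{thm}\label{thm_compact}
1) For any $s_j\to0$ and any $x_j\in X$, a subsequence of $(X,g_{s_j},H_{s_j},x_j)$ converges to one of the spaces $M(\fl)\cong\R^n$;

2) for $0<s\le1$, the curvature of $g_s$, the form $H_s$, and each of their covariant derivatives are uniformly bounded on $X$, and the injectivity radius of $g_s$ is bounded below by a positive constant.
\end{thm}

\begin{proof}
Statement 1) follows from Proposition \ref{prop_conv}, because $U$ and the Grassmannian are compact. If one of the bounds in 2) failed, it would fail along a sequence $(s_j,x_j)$ with $s_j\to0$, contradicting 1).
\end{proof}

Rescaling by $s=\tan t$, we obtain the following.

\begin{cor}
Every $X$ carries a solution of (\ref{eq_grf}) on $(0,\pi/2)$ which satisfies
\[
|{\rm Rm}|+|H|^2\le c/t,\qquad {\rm inj}\ge\sqrt{t}/c\qquad(0<t\le\pi/4)
\]
for some constant $c$. Every blow-up at scale $\sqrt t$, as $t\to0$, subconverges to one of the spaces $M(\fl)$.
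\end{cor}

\section{The limits and $G_0$-orbits in $Y$.}

We now keep the base point fixed. Put $S_u=\exp\fs_u$ and
\[
M_u=M(\fs_u+\e\fs_u^\perp).
\]
The group $S_u$ acts freely and properly on $X_0$. Let $\zeta_{X_0}$ be the Killing field of $\zeta\in\fs_u$. Then $h_x(\zeta,\zeta)=|\zeta_{X_0}(x)|^2$ is positive definite for each $x\in X_0$.

\begin{thm}\label{thm_main}
For every $u\in U$,

1) $(X,g_s,H_s,uK)$ converges to $(M_u,g,H,m)$ as $s\to0$;

2) $(M_u,g)$ is the Riemannian quotient of $(\fs_u^*\times X_0,\ h_x^{-1}+g_{X_0})$ by the diagonal action of $S_u$;

3) $(M_u,g,H)$ is an expanding soliton, and up to isomorphism it depends only on the $G_0$-orbit of $Tu$ in $Y$.
\end{thm}

\begin{proof}
1) Complete a basis of $\fs_u$ to a basis of $\fl_u$ by vectors $x_k+iy_k$, with $x_k,y_k\in\fg_0$. The $y_k$ are linearly independent, and $\fl_u(s)$ is spanned by $\fs_u$ and the vectors $sx_k+\e y_k$. So $\fl_u(s)$ extends smoothly to $s=0$. Its value there is $\fs_u+\sum_k\R\,\e y_k$, and this equals $\fs_u+\e\fs_u^\perp$ because it is Lagrangian. Now apply Proposition \ref{prop_conv}.

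2) The map $\exp(\e y)\gamma\mapsto(\xi,x)=(B(y,\cdot)|_{\fs_u},\gamma K)$ identifies $M_u$ with $S_u\backslash(\fs_u^*\times X_0)$. Let $\varphi(\xi,x)$ be an $S_u$-invariant function, and let $\zeta=\partial_\xi\varphi\in\fs_u$ at a given point. The derivative of $\varphi$ along $\rho(\e v)$, for $v\in\fp$, is
\[
B(\Ad_\gamma v,\zeta)=g_{X_0}(\gamma_*v,\zeta_{X_0}).
\]
Therefore
\[
|d\varphi|_g^2=\sum_i\bigl(\rho((1+\e)v_i)\varphi\bigr)^2=|{\rm grad}_x\varphi+\zeta_{X_0}|^2 .
\]
Invariance of $\varphi$ gives $\zeta_{X_0}\varphi=\pm\xi([\zeta,\zeta])=0$. So $|d\varphi|_g^2=|{\rm grad}_x\varphi|^2+h_x(\zeta,\zeta)$, which is the squared norm of $d\varphi$ for the metric $h_x^{-1}+g_{X_0}$.

3) In the coordinates $M_u\cong\fr\times\Sigma$, the maps of Proposition \ref{prop_conv} are $\Phi_s(y,\sigma)=u^{\exp(isy)\sigma}K$. By 1) and the proof of that proposition, the tensors $\hat g_s=\Phi_s^*g_s$, $\Phi_s^*H_s$ and $\Phi_s^*Z$ are smooth in $s$ up to $s=0$. Let ${\mathcal E}$ be the Euler vector field of $\fr$. Since $\Phi_s(y,\sigma)=\Phi_1(sy,\sigma)$, we have
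\[
\partial_s(s\hat g_s)=\Phi_s^*\,\partial_s(sg_s)+\Lie_{\mathcal E}\hat g_s ,
\]
and the same identity holds for $H_s$. Insert Proposition \ref{prop_flow} and let $s\to0$. The result is (\ref{eq_soliton}) with $W=Z^\sharp+{\mathcal E}$. The form $H$ is closed, being a limit of closed forms.

Finally, $\fs_u$ is unchanged when $u$ is multiplied on the left by an element of $T$, and $\fs_{u^\gamma}=\Ad_\gamma^{-1}\fs_u$ for $\gamma\in G_0$. Conjugate subgroups $L$ give isomorphic $D_0$-spaces $L\backslash D_0$, and hence isomorphic triples $(M,g,H)$.
\end{proof}

To identify the algebras $\fs_u$, we recall the following facts from \cite{Wo} and \cite[Proposition 2.3 and Lemma 3.2]{FL}. The group $G_0$ has finitely many orbits in $Y$. Each orbit contains a point $Tu$ for which $\fg_0\cap\Ad_u^{-1}\fh$ is a Cartan subalgebra of $\fg_0$. For such a point,
\begin{equation}\label{eq_su}
\fs_u=\fa_u+\fn_u,\qquad \fa_u=\fg_0\cap\Ad_u^{-1}\fa\subset\fp,\qquad \fn_u=\fg_0\cap\Ad_u^{-1}\fn .
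\end{equation}
Here $\fa_u$ is the vector part of that Cartan subalgebra, and $\dim\fn_u$ is the codimension of the orbit. For an open orbit the Cartan subalgebra is maximally compact, so that $\dim\fa_u=\rk U-\rk K$. For the unique closed orbit, $\fg_0=\fk+\fa_u+\fn_u$ is an Iwasawa decomposition. If $\fa_u=0$, then all roots are imaginary, and so $\fn_u=0$ as well.

\begin{lem}\label{lem_killing}
If $\fs_u\ne0$, then $M_u$ has a Killing field whose length is non-constant and attains its maximum. Consequently $M_u$ is not flat, and its Ricci curvature is not everywhere negative.
\end{lem}

\begin{proof}
Choose $u$ as in (\ref{eq_su}) and $0\ne a\in\fa_u$. On $\fs_u$ the form $B$ is positive semi-definite, with radical $\fn_u\supset[\fs_u,\fs_u]$. So $\xi_a=B(a,\cdot)\in\fs_u^*$ is fixed by $S_u$. By 2) of Theorem \ref{thm_main}, translation by $\xi_a$ descends to a Killing field $J$ on $M_u$.

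Let $x=\gamma K$ and $\zeta\in\fs_u$. The number $h_x(\zeta,\zeta)$ is the squared norm of the $\fp$-component of $\Ad_\gamma^{-1}\zeta$. Thus
\begin{equation}\label{eq_cs}
\xi_a(\zeta)^2\le B(a,a)B(\zeta,\zeta)\le B(a,a)\,h_x(\zeta,\zeta),
\end{equation}
and so $|J|^2\le h_x^{-1}(\xi_a,\xi_a)\le B(a,a)$. At a point $(\xi,K)$, the vector $\xi_a$ is $h_K$-dual to $a$. Its inner product with the orbit direction of $\zeta$ is therefore $\pm\xi([\zeta,a])$. In particular it is horizontal at $(0,K)$, and there $|J|^2=B(a,a)$.

If $[\fs_u,a]\ne0$, then $\xi_a$ fails to be horizontal at some point $(\xi,K)$, and there $|J|^2<B(a,a)$. Suppose that $[\fs_u,a]=0$. Choose $\gamma\in G_0$ with $\Ad_\gamma^{-1}a\notin\fp$; this is possible because $\fp$ contains no non-zero ideal. Equality throughout (\ref{eq_cs}) requires $\zeta\in\R a+\fn_u$ and $\Ad_\gamma^{-1}\zeta\in\fp$. Such a $\zeta$ is semi-simple. Its $\fn_u$-component is nilpotent and commutes with $a$, so it vanishes. The choice of $\gamma$ then forces $\zeta=0$. So again $|J|^2<B(a,a)$ at some point.

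A bounded Killing field on Euclidean space has constant length, so $M_u$ is not flat. At a maximum of $|J|$, the Bochner formula $\frac12\Delta|J|^2=|\nabla^gJ|^2-\Ric(J,J)$ gives $\Ric(J,J)\ge0$.
\end{proof}

\begin{thm}\label{thm_dual}
1) Let $u\in U$. There are sequences $s_j\to0$ and $c_j>0$ such that the pointed Riemannian manifolds $(X,c_jg_{s_j},uK)$ converge to $X_0$ if and only if $\fs_u=0$. In this case $(M_u,g,H)=(X_0,g_{X_0},0)$.

2) Such points exist if and only if $\rk U=\rk K$.

3) On an open dense subset of $X$, the limit $M_u$ is the T-dual of $X_0$ along the vector part of a maximally compact Cartan subalgebra of $\fg_0$. This is an abelian algebra of dimension $\rk U-\rk K$.
\end{thm}

\begin{proof}
If $\fs_u=0$, then $\fl_q=\e\fg_0$ at every point. Hence $M_u=X_0$ as a Riemannian manifold, and $\theta_+-\omega$ takes values in $\fv_+$. Since $C$ vanishes on $\fv_+$, we get $H=0$.

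Conversely, suppose that $(X,c_jg_{s_j},uK)$ converges to $X_0$. We may assume that $c_j\to c\in[0,\infty]$. If $c=\infty$, then the limit is flat by Theorem \ref{thm_compact}, which is impossible. If $c=0$, then any $g_{s_j}$-ball of fixed radius about $uK$ eventually lies in the unit ball of $c_jg_{s_j}$, where the curvature of $c_jg_{s_j}$ is bounded. In that case $M_u$ is flat. If $0<c<\infty$, then $M_u$ is homothetic to $X_0$ and has negative Ricci curvature. In either case $\fs_u=0$ by Lemma \ref{lem_killing}. This proves 1).

Statements 2) and 3) follow from (\ref{eq_su}), because the open $G_0$-orbits have dense union in $Y$.
\end{proof}

At the other extreme, the limit usually has non-zero torsion.

\begin{prop}
Suppose that $Tu$ lies in the closed $G_0$-orbit and that the nilpotent factor of the Iwasawa decomposition of $\fg_0$ is not abelian. Then $H\ne0$ on $M_u$.
\end{prop}

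\begin{proof}
Choose $u$ as in (\ref{eq_su}), and let $z\mapsto\bar z$ be the Cartan involution of $\fg_0$. There are restricted root vectors $z_1,z_2\in\fn_u$ with $z_3=[z_1,z_2]\ne0$. Put $w_j=z_j-\bar z_j\in\fp$ and $k_j=z_j+\bar z_j\in\fk$. At the base point, $w_j+k_j$ lies in the stabilizer, so
\[
\Theta_+\bigl((1-\e)w_j\bigr)=-2k_j-(1+\e)w_j .
\]
By Lemma \ref{lem_geom}, the value of $H$ on the three vectors $p_*\rho((1-\e)w_j)$ is
\[
2\sum_{\rm cyclic}B([w_1,w_2],k_3).
\]
For reasons of weight, only the triples $(z_1,z_2,\bar z_3)$ and $(\bar z_1,\bar z_2,z_3)$ contribute. The three terms of the sum are thus $2\beta$, $-2\beta$ and $-2\beta$, where $\beta=B(z_3,\bar z_3)\ne0$.
\end{proof}

\begin{exam}
We ignore constant factors in the metrics. Let $X=S^2$, and let $z$ be the height function. Then $\Pi$ is $z$ times the inverse of the area form, up to sign, and
\[
g_s=\frac{g_X}{s^2+z^2}.
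\]
At a point of either open hemisphere the limit is the hyperbolic plane $g_X/z^2$. At a point of the equator it is $(dx^2+dy^2)/(1+y^2)$, the soliton of \cite{TY}.

For any even-dimensional sphere $S^n$, the generic limit is the hyperbolic space ${\mathbb H}^n$. If $n\ge3$ is odd, then hyperbolic space is not the limit at any point. The generic $\fs_u$ is generated by a translation along a geodesic. Writing the hyperbolic metric as $g_{{\mathbb H}^{n-1}}+\cosh^2r\,dy^2$, where $r$ is the distance from that geodesic, we find the limit
\[
g_{{\mathbb H}^{n-1}}+\cosh^{-2}r\,d\xi^2 .
\]
\end{exam}

\begin{rem}
Moving base points can give limits that are not among the $M_u$. For example, let $n=3$ and let $r\to\infty$ in the last formula. A diagonal argument shows that the Sol metric $dr^2+e^{2r}dx^2+e^{-2r}d\xi^2$ is a pointed limit of $(S^3,g_s)$. By Theorem \ref{thm_compact}, all such limits come from the closure of the family $\fl_u(s)$ in the Grassmannian. We have not enumerated the points of this closure.
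\end{rem}

\begin{thebibliography}{AAAA}

\bibitem{ABF} G. Arutyunov, R. Borsato and S. Frolov, S-matrix for strings on $\eta$-deformed $AdS_5\times S^5$. {\it J. High Energy Phys.}, {\bf 04}: 002, 2014.

\bibitem{AT} G. Arutyunov and S. J. van Tongeren, The $AdS_5\times S^5$ mirror model as a string. {\it Phys. Rev. Lett.}, {\bf 113}: 261605, 2014.

\bibitem{DMV1} F. Delduc, M. Magro and B. Vicedo, On classical $q$-deformations of integrable $\sigma$-models. {\it J. High Energy Phys.}, {\bf 11}: 192, 2013.

\bibitem{DMV2} F. Delduc, M. Magro and B. Vicedo, An integrable deformation of the $AdS_5\times S^5$ superstring action. {\it Phys. Rev. Lett.}, {\bf 112}: 051601, 2014.

\bibitem{FOZ} V. A. Fateev, E. Onofri and Al. B. Zamolodchikov, Integrable deformations of the $O(3)$ sigma model. The sausage model. {\it Nuclear Phys. B}, {\bf 406}: 521--565, 1993.

\bibitem{FL} P. Foth and J.-H. Lu, A Poisson structure on compact symmetric spaces. {\it Comm. Math. Phys.}, {\bf 251}: 557--566, 2004.

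\bibitem{FLS} E. Fusi, R. A. Lafuente and J. Stanfield, The homogeneous generalized Ricci flow. arXiv:2404.15749.

\bibitem{GS} M. Garcia-Fernandez and J. Streets, Generalized Ricci flow. {\it University Lecture Series}, {\bf 76}, A.M.S., 2021.

\bibitem{Hi} N. Hitchin, Brackets, forms and invariant functionals. {\it Asian J. Math.}, {\bf 10}: 541--560, 2006.

\bibitem{HLT} B. Hoare, N. Levine and A. A. Tseytlin, Integrable sigma models and 2-loop RG flow. {\it J. High Energy Phys.}, {\bf 12}: 146, 2019.

\bibitem{HRT} B. Hoare, R. Roiban and A. A. Tseytlin, On deformations of $AdS_n\times S^n$ supercosets. {\it J. High Energy Phys.}, {\bf 06}: 002, 2014.

\bibitem{Kl} C. Klim\v{c}\'{\i}k, Yang--Baxter $\sigma$-models and dS/AdS T-duality. {\it J. High Energy Phys.}, {\bf 12}: 051, 2002.

\bibitem{KS} C. Klim\v{c}\'{\i}k and P. \v{S}evera, Dressing cosets. {\it Phys. Lett. B}, {\bf 381}: 56--61, 1996.

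\bibitem{Mo} G. D. Mostow, On maximal subgroups of real Lie groups. {\it Ann. of Math.}, {\bf 74}: 503--517, 1961.

\bibitem{OQ} X. de la Ossa and F. Quevedo, Duality symmetries from non-abelian isometries in string theory. {\it Nuclear Phys. B}, {\bf 403}: 377--394, 1993.

\bibitem{PR} F. Podest\`a and A. Raffero, Three-dimensional positively curved generalized Ricci solitons with ${\rm SO}(3)$-symmetries. arXiv:2401.05028.

\bibitem{SV} P. \v{S}evera and F. Valach, Courant algebroids, Poisson--Lie T-duality, and type II supergravities. {\it Comm. Math. Phys.}, {\bf 375}: 307--344, 2020.

\bibitem{TY} P. M. Topping and H. Yin, Smoothing a measure on a Riemann surface using Ricci flow. arXiv:2107.14686.

\bibitem{Wo} J. A. Wolf, The action of a real semisimple group on a complex flag manifold, I. {\it Bull. Amer. Math. Soc.}, {\bf 75}: 1121--1237, 1969.

\end{thebibliography}
\end{document}
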